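\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hil}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lr}{L_{\mathrm{res}}}
\newcommand{\Lp}{L^1_{\mathrm{res}}}
\newcommand{\Up}{\mathcal UL^1_{\mathrm{res}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trr}{Tr_{res}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Involutivity by counting words]{Involutivity of the hierarchy related to
the restricted Grassmannian by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
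Goli\'nski and Odzijewicz found an infinite family of Hamiltonians in involution
on the Banach Lie--Poisson spaces $\C\oplus\Lp$ and $i\R\oplus\Up$. We prove
their theorem by splitting one set of words in two letters in two ways. The proof
uses no group extension, Casimirs, spectral parameter or recursion. The Lax forms
of the equations and closed formulas for the homogeneous Hamiltonians are also
obtained by counting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Banach Lie--Poisson spaces, introduced in \cite{OR}, give a rigorous setting for
Hamiltonian mechanics with infinitely many degrees of freedom. Such a space is a
predual of a Banach Lie algebra, stable under the coadjoint action, and a
function $h$ on it determines the evolution
\begin{equation}\label{ham}
\dot\rho=-\ad^*_{Dh(\rho)}\rho .
\end{equation}
The space $i\R\oplus\Up$ is of particular interest, since the components of the
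restricted Grassmannian \cite{PS} can be realized as its symplectic leaves, see
\cite{BRT}. On this space and on its complexification $\C\oplus\Lp$, Goli\'nski
and Odzijewicz \cite{GO} constructed Hamiltonians $h^k_n$ which are in involution
for a whole pencil of Poisson brackets.

Our first aim is to give a direct proof of this theorem. The Hamiltonians are
traces of sums of words in two letters, the variable $\mu$ and a projector $P_+$.
We show that their brackets are combinations of terms $\Trr S-\Trr S'$, where the
words of $S$ are the words of $S'$ with the first letter moved to the end. Hence
the brackets vanish. Our second aim is to derive the other forms of the hierarchy
given in \cite{GO} in the same elementary way.

The proof in \cite{GO} computes the coadjoint action of a central extension of
the restricted general linear group, uses it to obtain regularized Casimirs of
the pencil, and applies the recursion of Magri \cite{Magri} to their
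coefficients. The later account \cite{GT} takes the same route. In finite
dimensions the Hamiltonians are those of Manakov \cite{Man} and of Mishchenko and
Fomenko \cite{MF}, and the shortest earlier proof known to us is their shift of
argument, see also \cite{Bol}. Both methods have two stages: one produces Casimirs
depending on a parameter, and then one deduces the involutivity of their
coefficients. Here both stages are replaced by the single identity
\eqref{count}.

Several ingredients are known. The sums of words used below are called Hurwitz
products, and their elementary properties can be found in \cite{Hil}. Hamiltonians
are treated as words modulo rotation in \cite{MS}, and rotating words is a
classical counting device, as in the cycle lemma \cite{DM}. The properties of the
restricted trace come from \cite{GO}, and the expression of the Schwinger term by
this trace appears in \cite{GT}. We prove all of these facts that we need. The
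contribution of this paper is the counting proof of Lemma~\ref{key}, which we
have not seen elsewhere, together with the closed formulas of
Section~\ref{sec:hom}.

The core of the paper is Section~\ref{sec:inv}, where the theorem is stated and
proved. Section~\ref{sec:blp} prepares the trace and the brackets, and
Section~\ref{sec:ex} contains two examples. The Appendix compares the proof with
the two earlier methods.

\section{Restricted trace and Poisson brackets}\label{sec:blp}

\subsection{Definitions and notation}

Let $\Hil=\Hil_+\oplus\Hil_-$ be an orthogonal decomposition of a complex
separable Hilbert space, with projectors $P_\pm$. The summands may have any
dimension. For an operator $X$ we write $X^+$ for its adjoint and
$X_{ab}=P_aXP_b$, $a,b\in\{+,-\}$, for its blocks.

We use the following standard facts about the Schatten classes $L^p$, see
\cite{Simon}. One has $\norm A_\infty\le\norm A_2\le\norm A_1$ and
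$\norm{AB}_1\le\norm A_2\norm B_2$, and both $\norm{AB}_p$ and $\norm{BA}_p$ are
at most $\norm A_\infty\norm B_p$. The equality $\Tr AB=\Tr BA$ holds if
$A\in L^1$, $B\in L^\infty$ or if $A,B\in L^2$. The trace pairing gives
$(L^1)^*=L^\infty$ and $(L^2)^*=L^2$.

The Banach spaces $\Lr$ and $\Lp\subset\Lr$ consist of the bounded operators for
which, respectively,
\begin{align*}
\norm X_{\mathrm{res}}&:=\norm{X_{++}}_\infty+\norm{X_{--}}_\infty
 +\norm{X_{+-}}_2+\norm{X_{-+}}_2<\infty,\\
\norm\mu_*&:=\norm{\mu_{++}}_1+\norm{\mu_{--}}_1
 +\norm{\mu_{+-}}_2+\norm{\mu_{-+}}_2<\infty .
\end{align*}
The \textbf{restricted trace} of $\mu\in\Lp$ is
$\Trr\mu:=\Tr\mu_{++}+\Tr\mu_{--}$.

\begin{prop}\label{trace}
The space $\Lr$ is a Banach algebra. For $\nu\in\Lp$ and $X\in\Lr$, both
$\norm{\nu X}_*$ and $\norm{X\nu}_*$ are at most
$\norm\nu_*\norm X_{\mathrm{res}}$, and
\begin{equation}\label{cyc}
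\Trr(\nu X)=\Trr(X\nu).
\end{equation}
\end{prop}

\begin{proof}
We have $(\nu X)_{ac}=\sum_b\nu_{ab}X_{bc}$. For $a=c$ a summand is a trace class
operator times a bounded one, or a product of two Hilbert--Schmidt operators. For
$a\ne c$ it has a Hilbert--Schmidt factor. Adding the corresponding norm
estimates bounds $\norm{\nu X}_*$. The product $X\nu$ and the product of two
elements of $\Lr$ are estimated in the same way. Finally, \eqref{cyc} is the sum
of the four equalities $\Tr(\nu_{ab}X_{ba})=\Tr(X_{ba}\nu_{ab})$.
\end{proof}

Block by block, the pairing $\Trr(\mu X)$ identifies $(\Lp)^*$ with $\Lr$. So for
a function $F(\gamma,\mu)$ on $\C\oplus\Lp$, the partial derivative $D_2F$ with
respect to $\mu$ takes values in $\Lr$.

\subsection{The pencil of brackets}

The Schwinger term is $s(X,Y):=\Tr(X_{+-}Y_{-+}-Y_{+-}X_{-+})$. The brackets
considered in \cite{GO} are
\begin{equation}\label{pencil}
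\{F,G\}_\eps:=\Trr(\mu[X,Y])-\eps\gamma\,s(X,Y),\qquad\eps\in\R,
\end{equation}
where $X=D_2F$ and $Y=D_2G$. The operator $[P_+,X]=X_{+-}-X_{-+}$ belongs to
$\Lp$, and $s(X,Y)=\Trr([P_+,X]Y)$. Using \eqref{cyc} in the first term of
\eqref{pencil}, we get
\begin{equation}\label{bracket}
\{F,G\}_\eps=\Trr\big([\mu,X]Y\big)-\eps\gamma\Trr\big([P_+,X]Y\big).
\end{equation}

These are Lie--Poisson brackets, see \cite{Oext,BRT}, although the proof of
involutivity will not use this. Indeed, the Leibniz rule and \eqref{cyc} give
\[
s(XY,Z)+s(YZ,X)+s(ZX,Y)=2\Trr[P_+,XYZ]=0,
\]
so $[(\lambda,X),(\lambda',Y)]:=(-\eps s(X,Y),[X,Y])$ is a Lie bracket on
$\C\oplus\Lr$. By \eqref{bracket} its coadjoint action is
$\ad^*_{(\lambda,X)}(\gamma,\mu)=(0,[\mu-\eps\gamma P_+,X])$, which preserves
$\C\oplus\Lp$. Hamilton equations will always refer to $\eps=1$, so that
\eqref{ham} reads
\begin{equation}\label{hameq}
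\dot\gamma=0,\qquad\dot\mu=-[\mu-\gamma P_+,D_2h].
\end{equation}

The real space $i\R\oplus\Up$ is defined by $\bar\gamma=-\gamma$, $\mu^+=-\mu$.
Its brackets and Hamilton equations are given by the same formulas, with
real-valued functions and skew-adjoint derivatives $D_2F$.

\section{The hierarchy of Hamilton equations}

\subsection{Hamiltonians in involution}\label{sec:inv}

A \textbf{word} is a finite string in the letters $\mu$ and $P_+$. It stands for
the product of its letters, and the empty word stands for $\one$. Different
strings are counted separately, even if they give the same operator. Let $W^k_n$
be the sum of all words of length $k$ with exactly $n$ letters $P_+$. Thus
$W^k_n$ is the coefficient of $\lambda^n$ in $(\mu+\lambda P_+)^k$, and it is
zero unless $0\le n\le k$.

To \textbf{rotate} a word is to move its first letter to the end. By
Proposition~\ref{trace}, a word containing a letter from $\Lp$ belongs to $\Lp$.
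Rotation does not change its restricted trace, because either the first letter or
the rest of the word lies in $\Lp$.

The Hamiltonians of \cite{GO} are the continuous polynomials
\begin{equation}\label{h}
h^k_n(\gamma,\mu):=\gamma^n\Trr\big(W^{k+1}_n-\delta_{nk}\,\mu\big),
\qquad k\ge1,\quad0\le n\le k .
\end{equation}
They are well defined, since every word occurring here contains $\mu$.

\begin{thm}[Goli\'nski--Odzijewicz]\label{main}\leavevmode
\begin{enumerate}[i)]
\item On $\C\oplus\Lp$ one has $\{h^k_n,h^l_m\}_\eps=0$ for all $k,n,l,m$ and all
$\eps\in\R$.
\item The Hamilton equations of $h^k_n$ are $\dot\gamma=0$ and
\begin{equation}\label{lax}
\begin{aligned}
\dot\mu&=-(k+1)\gamma^n[\mu-\gamma P_+,W^k_n]\\
&=-(k+1)\gamma^n[\mu,W^k_n+\gamma W^k_{n+1}]\\
&=(k+1)\gamma^n[P_+,\gamma W^k_n+W^k_{n-1}].
\end{aligned}
\end{equation}
In particular $\mu_{++}$ and $\mu_{--}$ are constants of motion.
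\item On $i\R\oplus\Up$ the functions $i^{k+1}h^k_n$ are real and in involution
for all $\eps\in\R$. Their Hamilton equations are \eqref{lax} with the right-hand
sides multiplied by $i^{k+1}$.
\end{enumerate}
\end{thm}

The theorem rests on the following count.

\begin{lem}\label{key}
Let $\xi$ be either of the letters $\mu$, $P_+$. Let $U=W^k_n$ and $V=W^l_m$,
where $0\le n\le k$ and $0\le m\le l$. Then $\Trr([\xi,U]V)=0$.
\end{lem}

\begin{proof}
If $\xi=P_+$ and $n=k$, then $[\xi,U]=0$. In all other cases every word below
contains $\mu$.

Let $p$ and $q$ be the numbers of letters $\xi$ in a word of $U$ and in a word of
$V$. Among the words of length $k+l+1$ with exactly $p+q+1$ letters $\xi$, take
those having \emph{more than $p$} letters $\xi$ in the places
\[
1,\dots,k+1,\qquad\text{resp.}\quad1,\dots,k,\qquad\text{resp.}\quad2,\dots,k+1,
\]
and call their sums $T$, $S$ and $S'$. The words of $T$ not occurring in $S$ are
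those with exactly $p$ letters $\xi$ in the first $k$ places, followed by $\xi$.
They add up to $U\xi V$. Likewise, the words of $T$ not occurring in $S'$ add up
to $\xi UV$. Thus
\begin{equation}\label{count}
S+U\xi V=T=S'+\xi UV .
\end{equation}
Rotation maps the words of $S'$ bijectively onto those of $S$, so
$\Trr S'=\Trr S$. Hence $\Trr(\xi UV)=\Trr(U\xi V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
i) The derivative of $W^{k+1}_n$ in a direction $\nu\in\Lp$ is the sum of all
words of length $k+1$ with one letter $\nu$, with $n$ letters $P_+$, and with
$\mu$ elsewhere. Rotate $\nu$ to the front. Each of its $k+1$ possible places
contributes $\Trr(\nu W^k_n)$ to the restricted trace. Therefore
\begin{equation}\label{grad}
D_2\Trr W^{k+1}_n=(k+1)W^k_n,\qquad
D_2h^k_n=\gamma^n\big((k+1)W^k_n-\delta_{nk}\one\big).
\end{equation}
Since $\one=W^0_0$, Lemma~\ref{key} shows that both terms of \eqref{bracket}
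vanish for $F=h^k_n$, $G=h^l_m$.

ii) The first line of \eqref{lax} follows from \eqref{hameq} and \eqref{grad}.
Sorting the words of $W^{k+1}_j$ by their first or by their last letter gives
\[
\mu W^k_j+P_+W^k_{j-1}=W^k_j\mu+W^k_{j-1}P_+ ,
\]
that is, $[\mu,W^k_j]=-[P_+,W^k_{j-1}]$. Taking $j=n+1$ and $j=n$ we obtain the
other two lines. A commutator with $P_+$ has zero diagonal blocks.

iii) Reversal permutes the words of $W^k_n$. So on the real space
$(\gamma^nW^k_n)^+=(-1)^k\gamma^nW^k_n$. By \eqref{h} and \eqref{grad},
$i^{k+1}h^k_n$ is real and $i^{k+1}D_2h^k_n$ is skew-adjoint. The claim now
follows by restricting i) and ii).
\end{proof}

\subsection{Homogeneous form of the hierarchy}\label{sec:hom}

So far we have not used $P_+^2=P_+$ to identify words. Doing so leads to the
polynomials
\[
H^l_n:=\sum_{\substack{j_0,\dots,j_l\in\{0,1\}\\ j_0+\dots+j_l=n}}
P_+^{j_0}\mu P_+^{j_1}\mu\cdots\mu P_+^{j_l},\qquad l\ge1,\quad0\le n\le l+1,
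\]
of \cite{GO}. Clearly $H^l_0=W^l_0$. The remaining ones are related to the
$W^k_n$ in \cite[Proposition~3.1]{GO} through recursively defined coefficients.
These coefficients are binomial.

\begin{prop}\label{WH}
For $l,r\ge1$ and $1\le n\le l+1$ one has
\[
W^{l+r}_r=\sum_{j=1}^{l+1}\binom{r-1}{j-1}H^l_j,\qquad
H^l_n=\sum_{j=1}^n(-1)^{n-j}\binom{n-1}{j-1}W^{l+j}_j .
\]
\end{prop}

\begin{proof}
The $l$ letters $\mu$ of a word determine $l+1$ gaps, the two ends included.
There are $\binom{r-1}{j-1}$ ways to distribute $r$ letters $P_+$ among $j$ chosen
gaps so that none of them stays empty, and all give the same term of $H^l_j$.
This proves the first formula. The second follows by binomial inversion.
\end{proof}

\begin{cor}\label{hom}
The equations
\begin{equation}\label{eqH}
\dot\mu=[\mu-\gamma P_+,H^l_n]
\end{equation}
are the Hamilton equations of the functions
$g^l_n:=-\frac1{l+1}\Trr(\mu H^l_n)$. For every $\eps$ these functions are in
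involution with each other and with all $h^k_m$.
\end{cor}

\begin{proof}
By Proposition~\ref{WH} and \eqref{grad}, $-H^l_n$ is the derivative of a linear
combination of the functions $\Trr W^{l+j+1}_j$, $j\ge0$. This combination is
homogeneous of degree $l+1$ in $\mu$, so it equals $g^l_n$ by Euler's identity.
Now apply \eqref{hameq} and Lemma~\ref{key}.
\end{proof}

On $i\R\oplus\Up$ one has $(H^l_n)^+=(-1)^lH^l_n$. The real Hamiltonians are
therefore $i^{l+1}g^l_n$, and \eqref{eqH} acquires the factor $i^{l+1}$.

\subsection{The generating Hamiltonian}

For $\kappa,\lambda\in\C$ put
\[
h_{\kappa,\lambda}:=\sum_{k=1}^\infty\frac{\kappa^k}{k+1}
\sum_{n=0}^k\lambda^nh^k_n .
\]

\begin{cor}
The function $h_{\kappa,\lambda}$ is holomorphic on the set
$|\kappa|(\norm\mu_*+|\lambda\gamma|)<1$. Any two such functions are in involution
where both are defined. In the notation $x=\kappa(\mu+\lambda\gamma P_+)$,
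$y=(\one-x)^{-1}$, $\alpha=\kappa(1+\lambda)\gamma$, the Hamilton equation of
$h_{\kappa,\lambda}$ gives
\begin{equation}\label{xy}
\dot x=\alpha[P_+,y],\qquad\dot y=-\alpha[y,yP_+y].
\end{equation}
\end{cor}

\begin{proof}
By Proposition~\ref{trace}, a word with $r\ge1$ letters $\mu$ has restricted trace
of modulus at most $\norm\mu_*^r$. So the $k$-th term of the series is bounded by
$|\kappa|^k(\norm\mu_*+|\lambda\gamma|)^{k+1}$. The series thus converges locally
uniformly and, by the Cauchy estimates, may be differentiated term by term. Since
\eqref{bracket} is continuous and bilinear in $X$ and $Y$, involutivity passes to
the limit.

By \eqref{grad}, $D_2h_{\kappa,\lambda}$ differs from $y$ by a multiple of
$\one$. Hence \eqref{hameq} gives $\dot x=-[x-\alpha P_+,y]=\alpha[P_+,y]$.
Finally, $\dot y=y\dot xy$.
\end{proof}

In \cite{GO} the equations \eqref{xy} are written with the opposite direction of
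time.

\section{Examples}\label{sec:ex}

\begin{example}[the count]
Write $P=P_+$, and take $\xi=P$ and $U=V=\mu P+P\mu$ in Lemma~\ref{key}. Then
$p=q=1$, $k=l=2$, and
\begin{align*}
S'&=PPP\mu\mu+\mu PPP\mu+\mu PP\mu P,\\
S&=PP\mu\mu P+PPP\mu\mu+PP\mu P\mu .
\end{align*}
Each word of $S$ is the rotation of the word above it, and $[P,U]V=S-S'$.
\end{example}

\begin{example}[Riccati equations]
For $l=3$, $n=0$ the equation \eqref{eqH} is $\dot\mu=-\gamma[P_+,\mu^3]$, with
Hamiltonian $-\frac14\Trr\mu^4$. The diagonal blocks are constant, and the other
two satisfy the coupled operator Riccati-type equations of \cite{GO}:
\begin{align*}
\dot\mu_{+-}&=-\gamma\big(\mu_{++}^2\mu_{+-}+\mu_{++}\mu_{+-}\mu_{--}
 +\mu_{+-}\mu_{--}^2+\mu_{+-}\mu_{-+}\mu_{+-}\big),\\
\dot\mu_{-+}&=\gamma\big(\mu_{-+}\mu_{++}^2+\mu_{--}\mu_{-+}\mu_{++}
 +\mu_{--}^2\mu_{-+}+\mu_{-+}\mu_{+-}\mu_{-+}\big).
\end{align*}
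By Corollary~\ref{hom} all $h^k_n$ are integrals of motion of this system. For
explicit solutions in special cases see \cite{GO,GT}.
\end{example}

\appendix
\section{Magri method and shift of argument}

Nothing above depends on this appendix. Put
$I^k_\eps:=\sum_{n=0}^k(-\eps)^nh^k_n$. By \eqref{grad},
\[
D_2I^k_\eps=(k+1)(\mu-\eps\gamma P_+)^k-(-\eps\gamma)^k\one .
\]
This operator commutes with $\mu-\eps\gamma P_+$, so by \eqref{bracket} the
function $I^k_\eps$ is a Casimir of $\{\cdot,\cdot\}_\eps$. These are the Casimirs
found in \cite{GO}, and both earlier methods start from them.

The Magri method expands the Casimir property in powers of $\eps$. The resulting
relations, together with the skew-symmetry of the brackets, move the indices
$(n,m)$ to $(n+1,m-1)$. This step is repeated until the chain ends.

The shift of argument uses two further parameters. The bracket
$\{I^k_{\eps'},I^l_{\eps''}\}_\eps$ is affine in $\eps$. It vanishes at
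$\eps=\eps'$ and, by skew-symmetry, at $\eps=\eps''$. So it vanishes identically
for $\eps'\ne\eps''$, and by continuity for $\eps'=\eps''$. One then compares the
coefficients in $\eps'$ and $\eps''$. This argument is also short, and once
\eqref{bracket} is available it applies to $\C\oplus\Lp$.

The steps of a Magri chain, added together, telescope to the difference $S-S'$ in
\eqref{count}. Lemma~\ref{key} obtains this difference at once, for a fixed pair
of Hamiltonians and for both terms of the bracket. It needs no Casimirs,
parameters, skew-symmetry or iteration, and uses only the invariance of the trace
under rotation. In exchange it requires an associative product with a trace,
whereas the two classical methods apply to general Poisson pencils.

\begin{thebibliography}{99}

\bibitem{BRT} D.~Belti\c t\u a, T.~S.~Ratiu, A.~B.~Tumpach, \emph{The restricted
Grassmannian, Banach Lie--Poisson spaces, and coadjoint orbits}, J. Funct. Anal.
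\textbf{247} (2007), 138--168.

\bibitem{Bol} A.~V.~Bolsinov, \emph{Complete commutative subalgebras in polynomial
Poisson algebras: a proof of the Mischenko--Fomenko conjecture}, arXiv:1206.3882.

\bibitem{DM} A.~Dvoretzky, Th.~Motzkin, \emph{A problem of arrangements}, Duke
Math. J. \textbf{14} (1947), 305--313.

\bibitem{GO} T.~Goli\'nski, A.~Odzijewicz, \emph{Hierarchy of Hamilton equations
on Banach Lie--Poisson spaces related to restricted Grassmannian}, J. Funct. Anal.
\textbf{258} (2010), 3266--3294; arXiv:0908.2738.

\bibitem{GT} T.~Goli\'nski, A.~B.~Tumpach, \emph{Geometry of integrable systems
related to the restricted Grassmannian}, SIGMA \textbf{20} (2024), 104;
arXiv:2407.21605.

\bibitem{Hil} C.~J.~Hillar, \emph{Advances on the Bessis--Moussa--Villani trace
conjecture}, Linear Algebra Appl. \textbf{426} (2007), 130--142;
arXiv:math/0507166.

\bibitem{Magri} F.~Magri, \emph{A simple model of the integrable Hamiltonian
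equation}, J. Math. Phys. \textbf{19} (1978), 1156--1162.

\bibitem{Man} S.~V.~Manakov, \emph{Note on the integration of Euler's equations of
the dynamics of an $n$-dimensional rigid body}, Funct. Anal. Appl. \textbf{10}
(1976), 328--329.

\bibitem{MS} A.~V.~Mikhailov, V.~V.~Sokolov, \emph{Integrable ODEs on associative
algebras}, Comm. Math. Phys. \textbf{211} (2000), 231--251.

\bibitem{MF} A.~S.~Mishchenko, A.~T.~Fomenko, \emph{Euler equations on
finite-dimensional Lie groups}, Math. USSR-Izv. \textbf{12} (1978), 371--389.

\bibitem{OR} A.~Odzijewicz, T.~S.~Ratiu, \emph{Banach Lie--Poisson spaces and
reduction}, Comm. Math. Phys. \textbf{243} (2003), 1--54.

\bibitem{Oext} A.~Odzijewicz, T.~S.~Ratiu, \emph{Extensions of Banach Lie--Poisson
spaces}, J. Funct. Anal. \textbf{217} (2004), 103--125.

\bibitem{PS} A.~Pressley, G.~Segal, \emph{Loop Groups}, Oxford University Press,
1986.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed.,
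American Mathematical Society, 2005.

\end{thebibliography}

\end{document}
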